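\documentclass[a4paper]{article}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\large{\bf Finiteness of the spatial central configurations\\ with two large masses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Chazy and Wintner asked whether given positive masses have finitely many central configurations. We prove finiteness in three-dimensional space, for any number of bodies, when the masses are $(1,\beta,\varepsilon\mu_1,\dots,\varepsilon\mu_n)$ and $\varepsilon$ is small. The result holds for all positive $\mu_i$ if $\beta$ is small enough, and for almost all $\mu_i$ if $\beta$ is arbitrary. With such masses a planar central configuration is never a limit of nonplanar ones.

\bigskip
\centerline{\bf 1. Introduction}
\bigskip

Our purpose is to prove the two theorems below. Given positive masses $m_a$, a {\it central configuration} is a critical point of
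$$F=\sum_{a<b}m_am_b\,\varphi(r_{ab}),\qquad \varphi(r)=\frac1r+\frac{r^2}{2},\qquad r_{ab}=\|q_a-q_b\|.\eqno(1.1)$$
This definition fixes the scale, and configurations are counted up to isometry. We consider $n+2$ bodies, with $n\geq1$ arbitrary. The {\it primaries} $A$ and $B$ have masses $1$ and $\beta$. The {\it small bodies} $1,\dots,n$ have masses $\varepsilon\mu_1,\dots,\varepsilon\mu_n$. We write $(1,\beta,\varepsilon\mu)$ for the mass vector.

{\bf 1.1. Theorem.} Let $\mu_1,\dots,\mu_n$ be any positive numbers. There is a $\beta_0>0$ with the following property. For each $\beta\in(0,\beta_0)$ and all sufficiently small $\varepsilon>0$, the masses $(1,\beta,\varepsilon\mu)$ have finitely many central configurations in $\R^3$.

{\bf 1.2. Theorem.} Let $\beta$ be any positive number. There is a nonzero polynomial $P$ in $n$ variables with the following property. For each positive $\mu$ with $P(\mu)\neq0$ and all sufficiently small $\varepsilon>0$, the masses $(1,\beta,\varepsilon\mu)$ have finitely many central configurations in $\R^3$.

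In both cases the bound on $\varepsilon$ is uniform in a neighborhood of $(\beta,\mu)$. Finiteness in space thus holds on an open subset of the simplex of masses, and this subset contains an initial segment of almost every ray issuing from an edge. As far as we know, no finiteness theorem in $\R^3$ was available with arbitrarily many masses of the same order. We do not settle the conjecture for all masses, nor for generic masses.

Albouy and Fernandes (2023) proved that a limit of 5-body central configurations keeps their dimension. The same is false for 946 bodies (Moeckel and Sim\'o 1995). With two large masses we get the following, for any $n$ and with no exceptional $\beta$ or $\mu$.

{\bf 1.3. Theorem.} Let $\beta$ and $\mu$ be positive and let $\varepsilon$ be sufficiently small. At a central configuration of dimension $\leq2$ with masses $(1,\beta,\varepsilon\mu)$, the Hessian of $F$ in a direction orthogonal to the configuration is negative definite modulo translations and rotations. Such a configuration is not a limit of central configurations of higher dimension, even if the masses vary along the sequence.

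When $\varepsilon\to0$, the small bodies tend to the three Euler points and to the circle of Lagrange points. Two limiting problems appear. The {\it ring problem} asks for the critical points of $(1.1)$ when $k$ masses $\nu_1,\dots,\nu_k$ are constrained to a circle. The {\it cluster problem} describes $k$ bodies which tend to the same point of the circle. It is the system
$$K\xi_i=\sum_{j\neq i}\nu_j\frac{\xi_i-\xi_j}{\|\xi_i-\xi_j\|^3},\qquad \xi_i\in\R^2,\quad i=1,\dots,k,\eqno(1.2)$$
where $K$ is a symmetric matrix with eigenvalues $\kappa_1>\kappa_2>0$. The relevant matrix $K_\beta$ is given in \S2.

We make no nondegeneracy assumption on these problems, and use a weaker notion instead. A real solution of an analytic system is {\it strongly isolated} if it is isolated among the complex solutions, the distances being continued analytically. Theorems 1.1 and 1.2 follow from four propositions.

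{\bf 1.4. Proposition.} Suppose that for every nonempty subfamily of the masses $\mu_1,\dots,\mu_n$, all the real solutions of $(1.2)$ with $K=K_\beta$ are strongly isolated. Then the masses $(1,\beta',\varepsilon\mu')$ have finitely many central configurations in $\R^3$ whenever $\varepsilon>0$ and $(\varepsilon,\beta',\mu')$ is close enough to $(0,\beta,\mu)$.

{\bf 1.5. Proposition.} For any positive masses, every real solution of the ring problem is strongly isolated, once the position of one body is fixed.

{\bf 1.6. Proposition.} For any positive masses, every real solution of $(1.2)$ is strongly isolated if $\kappa_2/\kappa_1$ is small enough.

{\bf 1.7. Proposition.} For any $K$ and $k$, there is a nonzero polynomial in $(\nu_1,\dots,\nu_k)$ such that, for positive masses where it does not vanish, every real solution of $(1.2)$ is strongly isolated.

Section 2 collects preliminary facts. In \S3 we deduce Proposition 1.4 from Proposition 1.5. Earlier work is discussed in \S4. The limiting problems are treated in \S5 and the theorems are proved in \S6.

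\bigskip
\centerline{\bf 2. The restricted problem and two lemmas}
\bigskip

With $G(x)=(1-\|x\|^{-3})x$, the equations of central configurations are
$$\sum_{b\neq a}m_b\,G(q_a-q_b)=0.\eqno(2.1)$$
For a configuration with masses $\nu_i$ and mutual distances $r_{ij}$ we use the Wintner-Conley matrix $Z$, in the form
$$(Zv)_i=\sum_{j\neq i}\nu_j\,r_{ij}^{-3}(v_i-v_j).$$
For the inner product $\sum\nu_iv_iv'_i$, it is symmetric and nonnegative. Its kernel consists of the constant vectors.

{\bf 2.1. The restricted problem.} Put $q_A=0$ and $q_B=(0,0,R)$. A massless body is in equilibrium at the critical points of
$$W(x)=\varphi(r_A)+\beta\varphi(r_B),\qquad r_A=\|x-q_A\|,\quad r_B=\|x-q_B\|.$$
We have $\nabla W=\tau_A(x-q_A)+\tau_B(x-q_B)$, with $\tau_A=1-r_A^{-3}$ and $\tau_B=\beta(1-r_B^{-3})$. Take first $R=1$.

Off the axis $AB$, a critical point satisfies $r_A=r_B=1$. These points form a circle of radius $\sqrt3/2$, which we call the {\it ring}. In a meridian half-plane, the Hessian of $W$ at the ring is
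$$K_\beta=3(e_A\otimes e_A+\beta\,e_B\otimes e_B),$$
where $e_A$ and $e_B$ are unit vectors making an angle $\pi/3$. The trace is $3(1+\beta)$ and the determinant is $27\beta/4$. So the eigenvalues are positive and distinct, and $\kappa_2/\kappa_1\to0$ when $\beta\to0$.

On each of the three intervals of the axis, $W$ has a positive second derivative and tends to $+\infty$ at both ends. This gives the three {\it Euler points}. There the Hessian has a positive eigenvalue along the axis, and the double eigenvalue $\tau=\tau_A+\tau_B$ across it.

We claim that $\tau<0$. Between the primaries, $\tau_A$ and $\tau_B$ are both negative. At an outer point, $\tau_Ar_A+\tau_Br_B=0$. The farther primary is at a distance greater than 1, so its coefficient is positive. The other coefficient is negative and larger in absolute value. This proves the claim.

These nondegeneracies show that, for $R$ near 1, the ring and the Euler points depend analytically on $(R,\beta)$.

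{\bf 2.2. Lemma.} Let $f(X,p)$ be a holomorphic map, with values in some $\C^N$, defined near $(X^0,p^0)$. Suppose that $X^0$ is an isolated zero of $f(\cdot,p^0)$. Then there is a ball centered at $X^0$ in which $f(\cdot,p)$ has finitely many zeros, for all $p$ near $p^0$.

{\bf Proof.} Choose a small ball with no zero of $f(\cdot,p^0)$ on its boundary. For $p$ near $p^0$ there is still no zero on the boundary. The zeros in the ball form a compact analytic set, hence a finite set. QED

The next lemma is a variant of the lemma of Shub (1971). From here on we extract subsequences without changing the notation, and $c$, $C$ denote positive constants which do not depend on the term of the sequence.

{\bf 2.3. Lemma.} Consider a sequence of real configurations $(x_1,\dots,x_k)$, with masses $\nu_i$ tending to positive limits. Set
$$E_i=\sum_{j\neq i}\nu_j\frac{x_i-x_j}{\|x_i-x_j\|^3}.$$
Suppose that $\|E_i-E_j\|\leq C$ whenever $\|x_i-x_j\|\leq1$. Then the mutual distances are bounded away from zero.

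{\bf Proof.} Suppose that the least distance $d$ tends to $0$. We may assume that it is attained by a fixed pair, and that each $\|x_i-x_j\|/d$ has a limit in $[1,\infty]$. Let $S$ be the set of bodies at distance $O(d)$ from this pair, and let $x_S$ be its center of mass. Consider
$$\sum_{i\in S}\nu_i\langle x_i-x_S,E_i\rangle.$$
This quantity does not change if the same vector is subtracted from all the $E_i$, so it is $O(d)$. On the other hand, the pairs inside $S$ contribute $\sum\nu_i\nu_j/\|x_i-x_j\|\geq c/d$, and the bodies outside $S$ contribute $o(1/d)$. This is a contradiction. QED

\bigskip
\centerline{\bf 3. Passing to the limit. Proof of Proposition 1.4}
\bigskip

We consider a sequence of central configurations in $\R^3$ with masses $(1,\beta',\varepsilon\mu')$, where $(\varepsilon,\beta',\mu')\to(0,\beta,\mu)$. We set $\eta=\varepsilon^{1/3}$. The function $W$ is built with the current values of $R=r_{AB}$ and $\beta'$.

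{\bf 3.1. Proposition.} After applying isometries and extracting a subsequence, $q_A=0$, $q_B=(0,0,R)$, all the positions converge, and:

(i) $R\to1$;

(ii) each small body is at distance $O(\eta)$ from the ring or from an Euler point;

(iii) two small bodies with the same limit satisfy $c\eta\leq r_{ij}\leq C\eta$.

{\bf Proof.} We may assume that each mutual distance has a limit in $[0,\infty]$. The relation $r_{ab}\to0$ divides the $n+2$ bodies into classes. Let $m_S$ and $q_S$ be the mass and the center of mass of a class $S$. Let $M$ be the total mass, and put the center of mass of the system at the origin. Summing $(2.1)$ over $S$ with weights $m_a$ gives
$$Mm_Sq_S=\sum_{a\in S,\,b\notin S}m_am_b\frac{q_a-q_b}{r_{ab}^3}=O(m_S).$$
So the configurations are bounded, and we may assume that they converge.

The field $E(x)=\sum_{b\notin S}m_bG(x-q_b)$ is uniformly Lipschitz near the limit of $S$. Multiply $(2.1)$ by $m_a(q_a-q_S)$ and sum over $S$. With the sums over pairs restricted to $S$, we get
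$$\sum_{a<b}m_am_b\Bigl(\frac1{r_{ab}}-r_{ab}^2\Bigr)=\sum_{a\in S}m_a\langle q_a-q_S,E(q_a)-E(q_S)\rangle=O\Bigl(\frac1{m_S}\sum_{a<b}m_am_br_{ab}^2\Bigr).$$
If $m_S$ does not tend to zero, this forces $S$ to have a single element. So each primary is alone in its class. The equation of $A$ becomes $\beta'G(q_A-q_B)=O(\varepsilon)$, which gives (i). We now move the primaries to the stated positions.

The equation of the small body $i$, written with $x_j=q_j/\eta$, is
$$\sum_{j\neq i}\mu'_j\frac{x_i-x_j}{\|x_i-x_j\|^3}=\frac1\eta\Bigl(\nabla W(q_i)+\varepsilon\sum_j\mu'_j(q_i-q_j)\Bigr).$$
The small bodies stay away from the primaries, so Lemma 2.3 applies and gives $r_{ij}\geq c\eta$. The left-hand side is therefore bounded, and $\nabla W(q_i)=O(\eta)$. By the nondegeneracies of 2.1 we obtain (ii). We also obtain (iii) for the bodies tending to an Euler point.

There remains the upper bound in (iii) for a class $S$ tending to a point of the ring. Use cylindrical coordinates $(\rho,\theta,h)$, with determinations of $\theta_i$, $i\in S$, having a common limit. As $W$ does not depend on $\theta$,
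$$\sum_{j\neq i}\mu'_i\mu'_j(1-r_{ij}^{-3})\rho_i\rho_j\sin(\theta_i-\theta_j)=0.\eqno(3.1)$$
Order the angles of $S$, and suppose that a gap $g$ between consecutive angles satisfies $g/\eta\to\infty$. Sum $(3.1)$ over the bodies of $S$ lying above the gap. The terms among these bodies cancel, and the terms with $j\notin S$ are bounded. The terms across the gap are all negative. By (ii) the two bodies adjacent to the gap are at distance $O(g)$, so their term is at most $-c/g^2$. Since $g\to0$, this is impossible. All the gaps are thus $O(\eta)$. QED

{\bf Proof of Proposition 1.4.} For fixed masses, the central configurations with center of mass at the origin form a compact set. This is Shub's lemma, and it is also shown by the first two paragraphs of the previous proof. So if the masses have infinitely many central configurations, one of these is a limit of pairwise noncongruent ones. We call it nonisolated.

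If the proposition were false, we would have a sequence as in 3.1 whose terms are all nonisolated. We show that its terms are eventually isolated.

Let $S_1,\dots,S_k$ be the classes tending to the ring. Let $p(R)$ be the point where the ring meets the half-plane of coordinates $(\rho,h)$. For $i\in S_a$ write
$$(\rho_i,h_i)=p(R)+\eta\xi_i,\qquad\theta_i=\vartheta_a+\eta\psi_i,\qquad\sum_{i\in S_a}\mu'_i\psi_i=0.\eqno(3.2)$$
If $k\geq1$, we rotate so that $\vartheta_1=0$. For a body near an Euler point $L=L(R,\beta')$ write $q_i=L+\eta\chi_i$.

By 3.1, the vector $X=(R,\xi,\psi,\vartheta,\chi)$ may be assumed to tend to a real point $X^0$. At $X^0$ the $\vartheta_a$ are distinct modulo $2\pi$, and two bodies of one class have distinct rescaled positions.

Every central configuration described by these coordinates satisfies the last equation of $(3.2)$ and the following equations. The derivatives are taken in the original variables.
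$$\frac{\partial F}{\partial R}=0,\eqno(3.3)$$
$$\frac1{\varepsilon\eta}\frac{\partial F}{\partial\theta_i}=0,\qquad\frac1{\varepsilon\eta}\frac{\partial F}{\partial(\rho_i,h_i)}=0\qquad(i\in S_a),\eqno(3.4)$$
$$\frac1{\varepsilon^2}\sum_{i\in S_a}\frac{\partial F}{\partial\theta_i}=0\qquad(a=1,\dots,k),\eqno(3.5)$$
$$\frac1{\varepsilon\eta}\frac{\partial F}{\partial q_i}=0\qquad(i\hbox{ near an Euler point}).\eqno(3.6)$$
These equations extend analytically in $(X,\eta,\beta',\mu')$ to a neighborhood of $(X^0,0,\beta,\mu)$. Indeed, the distance between two bodies of one class is $\eta$ times a nonvanishing analytic function. The vector $\nabla W(q_i)$ vanishes at $\eta=0$, so it is divisible by $\eta$. In $(3.5)$ the primaries do not contribute and the terms internal to $S_a$ cancel.

Now set $(\eta,\beta',\mu')=(0,\beta,\mu)$, and let $X$ be a complex solution close to $X^0$. We show that $X=X^0$.

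Equation $(3.3)$ reads $\varphi'(R)=0$, so $R=1$.

The first equations $(3.4)$ read
$$\sum_{j\in S_a,\,j\neq i}\mu_j\,d_{ij}^{-3}(\psi_i-\psi_j)=0,\qquad d_{ij}^2=\|\xi_i-\xi_j\|^2+\frac34(\psi_i-\psi_j)^2.$$
Regard them, together with $\sum_{S_a}\mu_i\psi_i=0$, as a linear system for $\psi$. At $X^0$ the weights $d_{ij}^{-3}$ are positive, so the system is injective. It remains injective for nearby complex weights. Thus $\psi=0$.

The second equations $(3.4)$ are then the cluster problems of the classes $S_a$, with $K=K_\beta$. By hypothesis $\xi=\xi^0$.

Equations $(3.5)$ are those of the ring problem with masses $\nu_a=\sum_{i\in S_a}\mu_i$, since the bodies on the axis exert no torque. By Proposition 1.5, $\vartheta=\vartheta^0$.

Finally, consider the class tending to an Euler point. Let $\kappa>0$ and $\tau<0$ be the eigenvalues found in 2.1, and let $Z$ be the matrix of the configuration $\chi$. Equations $(3.6)$ read $Z\chi^{\parallel}=\kappa\chi^{\parallel}$ along the axis and $Z\chi^{\perp}=\tau\chi^{\perp}$ across it. At the real point $X^0$ we have $Z\geq0$, hence $\chi^\perp=0$. The linearized system has the diagonal blocks $\kappa+2Z$ and $\tau-Z$ (twice), which are invertible. So $\chi=\chi^0$.

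By Lemma 2.2, for parameters near $(0,\beta,\mu)$ the system has finitely many solutions in a fixed ball centered at $X^0$. A late term of our sequence lies in the interior of this ball. So does any central configuration with the same masses which is close enough to this term, after a small motion restoring our normalizations. The term is therefore isolated. QED

\bigskip
\centerline{\bf 4. Context of Theorems 1.1 and 1.2}
\bigskip

{\bf 4.1. Previous works.} The question of finiteness goes back to Chazy (1918) and Wintner (1941). Its planar case is the sixth problem of Smale (1998) and Problem 9 of Albouy, Cabral and Santos (2012). Moulton (1910) settled the collinear case. Roberts (1999) gave a continuum with a negative mass.

Hampton and Moeckel (2006) proved finiteness for four bodies. Albouy and Kaloshin (2012) treated five bodies in the plane, outside a set of masses of codimension two. The recent preprints of Tomar (2026), Chen and Tong (2026a) and Liu and Liu (2026a) remove this exception. Chen and Tong (2026b) is the first part of a work on six bodies in the plane.

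Less is known in space. Moeckel (2001) proved generic finiteness for Dziobek configurations. Those of dimension three have five bodies. Hampton and Jensen (2011) made the exceptional masses explicit in this case, and Liu and Liu (2026b) removed them. Moczurad and Zgliczy\'nski (2020) listed the spatial central configurations of five and six equal masses.

{\bf 4.2. Small masses.} Xia (1991) obtained exact counts for any number of bodies by adding the bodies one at a time, each much lighter than the previous ones. The scaling by $\varepsilon^{1/3}$ and the cluster equations are those of Moeckel (1997). The ring problem is, apart from the value of the radius, the coorbital problem of Hall (1987) and Moeckel (1994).

The usual method in this subject continues a nondegenerate solution of a limiting problem by the implicit function theorem. A finiteness theorem must account for all the solutions, degenerate or not, and these cannot be listed when many masses are comparable. This is why we prove isolation over $\C$.

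{\bf 4.3. Origin of the algebraic tools.} Following a hypothetical curve of solutions to its complex points at infinity is the method of Hampton and Moeckel and of Albouy and Kaloshin. The latter use the coordinates $z=x+iy$, $w=x-iy$ and study separately the clusters in $z$ and in $w$. The idea of giving the masses distinct valuations is due to Jensen and Leykin (2023), who combined it with a computer calculation for five bodies. The graph argument of \S5 needs no list of cases, so it applies to any number of bodies.

{\bf Remark.} With a single large mass, the ring is replaced by a sphere (see Albouy and Llibre 2002). We have not proved the analogue of Proposition 1.5 on a sphere. This is the reason for the second primary.

{\bf Remark.} The sign in Theorem 1.3 was obtained for all masses by Conley in the collinear case (see Pacella 1987), and by Albouy and Sun (2025) for five bodies. Moeckel (1990) showed that it fails in general.

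\bigskip
\centerline{\bf 5. Proofs of Propositions 1.5, 1.6 and 1.7}
\bigskip

{\bf Proof of Proposition 1.5.} Let $\rho$ be the radius of the circle and $u_a=e^{i\vartheta_a}$, with $u_1=1$. Set $s=\sum\nu_au_a$ and $s'=\sum\nu_a/u_a$. The equations are
$$r_{ab}^2=-\rho^2\frac{(u_a-u_b)^2}{u_au_b},\qquad\sum_{b\neq a}\frac{\nu_b}{r_{ab}^3}\Bigl(\frac{u_a}{u_b}-\frac{u_b}{u_a}\Bigr)=s'u_a-\frac{s}{u_a}.\eqno(5.1)$$
They are algebraic in the nonzero complex variables $u_a$ and $r_{ab}$. If a real solution is not strongly isolated, it lies on an irreducible algebraic curve of solutions. The variables are meromorphic functions on the compact Riemann surface of this curve. We claim that $s'u_a$ and $s/u_a$ have no poles.

Fix a point of the surface. Say that $a$ and $b$ are equivalent if $x=u_a/u_b$ takes the value $1$ there. The square of $r_{ab}^{-3}(x-1/x)$ is
$$-\frac{x(x+1)^2}{\rho^6(x-1)^4},$$
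which is bounded near the point if $a$ and $b$ are not equivalent. Multiply the second equation $(5.1)$ by $\nu_a$ and sum over an equivalence class. The internal terms cancel. Since the class has a nonzero total mass, we obtain for each $a$
$$(1+o(1))\,s'u_a-(1+o(1))\,s/u_a=O(1).$$
So either $s'u_a$ and $s/u_a$ are both finite at the point, or they have poles of the same order.

Suppose that the second case occurs for one index. Then $ss'$ has a pole, so the second case occurs for every index. All the $u_a^2$ then have the order of $s/s'$, and all the ratios $u_a/u_b$ are finite. But then $ss'=\sum_{a,b}\nu_a\nu_bu_a/u_b$ is finite. This contradiction proves the claim.

The functions $s'u_a$ and $s/u_a$ are therefore constant. If $s$ or $s'$ were not identically zero, all the $u_a=u_a/u_1$ would be constant, and so would the $r_{ab}$. Hence $s=s'=0$ on the curve.

By $(5.1)$, the curve now consists of critical points of $\sum\nu_a\nu_b/r_{ab}$. The function $1/\sin(\vartheta/2)$ has a positive second derivative on $(0,2\pi)$. So at the real solution the Hessian of this sum, with $\vartheta_1$ fixed, is positive definite. A nondegenerate critical point cannot lie on a curve of critical points. QED

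\bigskip

{\bf Proof of Proposition 1.6.} After a rotation and a change of scale, $\xi_i=(x_i,y_i)$ and the system is
$$Zx=x,\qquad Zy=\sigma^3y,\qquad\sigma^3=\kappa_2/\kappa_1.$$
Take a sequence of real solutions with $\sigma\to0$. It suffices to find a subsequence of strongly isolated solutions.

By Lemma 2.3 the mutual distances are bounded below, so $x=Zx$ is bounded. We have $\sum\nu_iy_i=0$, and we may assume $y_1\geq\dots\geq y_k$. Let $D=y_1-y_k$. Summing the first $l$ equations in $y$ with weights $\nu_i$ gives
$$\sum_{i\leq l<j}\nu_i\nu_j\frac{y_i-y_j}{r_{ij}^3}=\frac{\sigma^3}{\nu_1+\dots+\nu_k}\sum_{i\leq l<j}\nu_i\nu_j(y_i-y_j).$$
The right-hand side lies between $c\sigma^3D$ and $C\sigma^3D$. If $D>0$ and $y_l-y_{l+1}$ is the largest gap, the left-hand side is at most $C/D^2$. Hence $D\leq C/\sigma$. If a gap $g=y_l-y_{l+1}$ tends to infinity, the left-hand side is at least $c/g^2$, so $g\geq c/\sigma$.

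After extraction, the bodies thus form groups of bounded diameter, at mutual distances of order $1/\sigma$. For a body $i$ of the group $a$, write $y_i=Y_a/\sigma+\psi_i$, with $\sum\nu_i\psi_i=0$ on each group. We may assume that $(x,\psi,Y)$ converges. The limits of the $Y_a$ are distinct.

Append to the system, for each group, the sum of its equations in $y$ with weights $\nu_i$, divided by $\sigma^2$. The enlarged system is analytic at $\sigma=0$, where it becomes
$$Z_ax=x,\qquad Z_a\psi=0,\qquad Z'Y=Y.$$
Here $Z_a$ is the matrix of the group $a$ with positions $(x_i,\psi_i)$. The matrix $Z'$ is that of the points $Y_a$ on a line, carrying the total masses of the groups.

At the real limit, $\psi=0$. The linearized system has the diagonal blocks $1+2Z_a$, $Z_a$ and $1+2Z'$. It is injective, in view of the constraints on $\psi$. So the limit is an isolated complex solution. By Lemma 2.2 the late terms of the sequence are strongly isolated. QED

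\bigskip

{\bf Idea of the proof of Proposition 1.7.} If some distance varies along a family of complex solutions, we can make it smaller than any power of the masses, and also make each mass smaller than any power of the previous one. The largest terms of the potential must then cancel. We record the cancellations in a graph, and show that this graph can have neither a cycle nor an end.

Recall that a valuation of a field $L$ is a multiplicative map $|\cdot|:L\to\Gamma\cup\{0\}$, where $\Gamma$ is a totally ordered abelian group, which vanishes only at $0$ and satisfies $|x+y|\leq\max(|x|,|y|)$. By Chevalley's theorem, a valuation extends to any larger field, with a larger ordered group.

For $z_i\neq z_j$ in $L$, we call
$$D_{ij}=\{z\in L:\ |z-z_i|\leq|z_i-z_j|\}$$
the {\it disc} of the pair. Its radius is $|z_i-z_j|$.

{\bf 5.1. Lemma.} Let $z_0,\dots,z_k\in L$. Let $I_{ij}=-I_{ji}\in L$ satisfy $\sum_jI_{ij}=0$ for each $i$. Set $f_{ij}=I_{ij}(z_i-z_j)$, and let $T\in\Gamma$ be such that $|f_{ij}|\leq T$ for all pairs. Then, for any disc $D$,
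$$\Bigl|\sum_{i<j,\ D_{ij}=D}f_{ij}\Bigr|<T.$$

{\bf Proof.} Let $R$ be the radius of $D$ and let $z_*\in D$. The relation $|z_i-z_j|<R$ divides the points $z_i\in D$ into classes. Choose a representative in each class. If $z_i\in D$, let $\zeta_i$ be its representative minus $z_*$. Otherwise let $\zeta_i=0$. The hypothesis gives
$$\sum_{i<j}I_{ij}(\zeta_i-\zeta_j)=0.$$
A pair with $z_i=z_j$ contributes zero. For any other pair put $e_{ij}=(\zeta_i-\zeta_j)/(z_i-z_j)$, so that its contribution is $e_{ij}f_{ij}$. The pairs with $D_{ij}=D$ are those lying in $D$ in different classes, and they satisfy $|e_{ij}-1|<1$. All the others satisfy $|e_{ij}|<1$. The estimate follows. QED

\bigskip

In axes where $K$ is diagonal, set $z_i=x_i+iy_i$, $w_i=x_i-iy_i$, $z_{ij}=z_i-z_j$ and $w_{ij}=w_i-w_j$. With $a=(\kappa_1-\kappa_2)/2$ and $b=(\kappa_1+\kappa_2)/2$, system $(1.2)$ becomes
$$r_{ij}^2=z_{ij}w_{ij}\neq0,\quad\ \sum_{j\neq i}\frac{\nu_jw_{ij}}{r_{ij}^3}=az_i+bw_i,\quad\ \sum_{j\neq i}\frac{\nu_jz_{ij}}{r_{ij}^3}=bz_i+aw_i.\eqno(5.2)$$
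The numbers $a$, $b$ and $a^2-b^2$ are nonzero.

{\bf 5.2. Proposition.} Consider a solution of $(5.2)$ in a field $L\supset\C$, with $\nu_1,\dots,\nu_k$ algebraically independent over $\C$. Then each $r_{ij}$ is algebraic over $\C(\nu_1,\dots,\nu_k)$.

{\bf Proof.} Suppose that one of the distances, $r$, is transcendental over this field. Ordering the monomials lexicographically defines a valuation of $\C(\nu_1,\dots,\nu_k,r)$, trivial on $\C$, such that
$$|\nu_1|<1,\qquad|\nu_{j+1}|<|\nu_j|^N,\qquad|r|<|\nu_k|^N\qquad\hbox{for all }N\geq1.$$
We extend it to $L$. The $|\nu_j|$ are a basis of a free abelian subgroup $\Gamma_0$ of the value group $\Gamma$. Let $T$ be the largest of all the values
$$|\nu_i\nu_j/r_{ij}|,\qquad|\nu_iz_i^2|,\qquad|\nu_iw_i^2|.$$
By the choice of $|r|$, $T$ exceeds every element of $\Gamma_0$. Note that $|\nu_iz_iw_i|\leq T$, and that equality implies $|\nu_iz_i^2|=|\nu_iw_i^2|=T$.

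Put $z_0=0$. For $i,j\geq1$ put
$$I_{ij}=\nu_i\nu_jw_{ij}/r_{ij}^3,\qquad I_{i0}=-I_{0i}=-\nu_i(az_i+bw_i).$$
By $(5.2)$ the rows $i\geq1$ have zero sum. By antisymmetry so does the row $0$. Lemma 5.1 applies, with
$$f_{ij}=\nu_i\nu_j/r_{ij},\qquad f_{i0}=-\nu_i(az_i^2+bz_iw_i).$$
It applies in the same way after exchanging $z$ and $w$. We thus have $z$-discs and $w$-discs, which we regard as distinct objects.

Call a pair $i,j\geq1$ {\it leading} if $|f_{ij}|=T$. Every pair $i,j\geq1$ satisfies
$$|z_{ij}|\,|w_{ij}|\geq|\nu_i\nu_j|^2\,T^{-2},\eqno(5.3)$$
with equality exactly for the leading pairs. We form a bipartite graph, possibly with multiple edges, in which each leading pair is an edge joining its $z$-disc to its $w$-disc.

\medskip

{\it The graph has an edge.} Otherwise we may assume that $T=|\nu_iz_i^2|$ for some $i$. If $j\neq i$ and $D_{j0}=D_{i0}$, then $|z_j|=|z_i|$ and $|\nu_j|\neq|\nu_i|$. Hence $|\nu_jz_j^2|<T$ and $|f_{j0}|<T$. Lemma 5.1 then gives $|f_{i0}|<T$, that is,
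$$|az_i+bw_i|<|z_i|.$$
Therefore $|w_i|=|z_i|$ and $|\nu_iw_i^2|=T$. The same argument in $w$ gives $|bz_i+aw_i|<|z_i|$. Together these inequalities imply $|(a^2-b^2)z_i|<|z_i|$, which is false.

\medskip

{\it The graph has no cycle.} Consider a cycle, possibly of length two. Let $l$ be the largest index of a body appearing in its edges. Let $H$ be the convex subgroup of $\Gamma$ formed by the elements lying between two powers of $|\nu_{l-1}|$. Composing with the quotient map to $\Gamma/H$ gives a coarser valuation $|\cdot|_*$. We have $|\nu_j|_*=1$ for $j<l$, while $\delta=|\nu_l|_*^2<1$.

Let $t$ be the class of $T^{-2}$. On an edge of the cycle, $|z_{ij}|_*|w_{ij}|_*$ equals $t\delta$ if the pair contains $l$, and $t$ otherwise.

Assign a {\it height} in $\Gamma/H$ to each vertex of the cycle. The height of a $z$-disc is its radius. The height of a $w$-disc is $t$ divided by its radius. An edge not containing $l$ joins two vertices of equal height. An edge $lj$ joins a $z$-disc of height $h=|z_{lj}|_*$ to a $w$-disc of height $h/\delta$.

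Fix such an edge $lj$. Along the cycle, the height makes a closed walk on the chain $\{h\delta^N: N\in\mathbb{Z}\}$. The step between $h$ and $h/\delta$ must therefore be made at least twice. So there is another edge $lj'$ with $|z_{lj'}|_*=|z_{lj}|_*$, and consequently $|w_{lj'}|_*=|w_{lj}|_*$. The ultrametric inequality gives
$$|z_{jj'}|_*\,|w_{jj'}|_*\leq t\delta<t.$$
Since $j,j'<l$, this contradicts $(5.3)$.

\medskip

{\it Conclusion.} The graph is a forest with at least one edge. It contains a path of $N\geq1$ edges whose two ends have degree one.

Suppose that an end $D$ is a $z$-disc. By Lemma 5.1, its unique leading pair cannot give the only term of value $T$. So $D=D_{i0}$ for some $i$ with $|f_{i0}|=T$, and then $|\nu_iz_i^2|=T$. The same holds for a $w$-disc.

Let $R_0,\dots,R_N$ be the radii along the path, and let $i$, $j$ be the indices just found for its ends. We have
$$R_0^2=T/|\nu_i|,\qquad R_N^2=T/|\nu_j|,\qquad R_{m-1}R_m=\gamma_m^2T^{-2}\quad\hbox{with }\gamma_m\in\Gamma_0.$$
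Take the alternating product of the last relations for $m=1,\dots,N$.

If $N$ is odd, we get $R_0R_N=\gamma^2T^{-2}$ with $\gamma\in\Gamma_0$. Squaring gives $T^6\in\Gamma_0$, which is false.

If $N$ is even, we get $R_0/R_N=\gamma^2$, so $|\nu_j|/|\nu_i|=\gamma^4$. As the values of the masses are a basis of $\Gamma_0$, this forces $i=j$. But the two ends are then discs of the same kind attached to the same pair $i0$. They coincide, which is impossible. QED

\bigskip

{\bf Proof of Proposition 1.7.} System $(5.2)$ defines a complex algebraic variety in the variables $(\nu,z,w,r)$. Consider one of its finitely many irreducible components. Either a nonzero polynomial in $\nu$ vanishes on it, or Proposition 5.2 applies to its field of functions. In the second case, each $r_{ij}$ satisfies on the component a nontrivial polynomial equation with coefficients in $\C[\nu]$.

Multiply all these polynomials in $\nu$ and all these leading coefficients. Where the product does not vanish, the $r_{ij}$ take finitely many values.

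It remains to recover the positions from the distances, for positive masses. The equations are $Zx=\kappa_1x$ and $Zy=\kappa_2y$, and they imply that the center of mass is the origin. So the $r_{ij}$ determine both $Z$ and the Gram matrix ${\cal B}=x\,{}^t\!x+y\,{}^t\!y$. Since
$$(Z-\kappa_2){\cal B}=(\kappa_1-\kappa_2)\,x\,{}^t\!x,$$
they determine $x$, and then $y$, up to sign. There are thus finitely many complex solutions. QED

\bigskip
\centerline{\bf 6. Proofs of the theorems}
\bigskip

{\bf Proof of Theorems 1.1 and 1.2.} The family $\mu$ has finitely many subfamilies. When $\beta\to0$, the ratio $\kappa_2/\kappa_1$ of $K_\beta$ tends to zero. So Proposition 1.6 gives the hypothesis of Proposition 1.4 for all small $\beta$. This proves Theorem 1.1.

For Theorem 1.2, let $P$ be the product, over all the nonempty subfamilies, of the polynomials of Proposition 1.7 with $K=K_\beta$. If $P(\mu)\neq0$, Proposition 1.4 applies. QED

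\bigskip

{\bf Proof of Theorem 1.3.} For displacements $v_a$ orthogonal to a plane containing the configuration, the Hessian of $F$ is
$$Q(v)=\sum_{a<b}m_am_b(1-r_{ab}^{-3})(v_a-v_b)^2.$$
By $(2.1)$, its kernel contains the affine functions of the position. These correspond to the translations and the rotations.

It suffices to treat the late terms of a sequence as in Proposition 3.1. Let $y_i$ be the signed distance from body $i$ to the line $AB$, in the plane of the configuration. Let $\cal R$ be the set of small bodies tending to the ring, for which $y_i\to\pm\sqrt3/2$. Let $\cal E$ be the set of those tending to an Euler point, for which $y_i\to0$.

By subtracting an affine function, we may assume that $v_A=v_B=0$ and, if $\cal R$ is not empty, that $v$ vanishes at one chosen body of $\cal R$. We show that $Q$ is negative definite on this subspace. With $\tau=\tau_A+\tau_B$ as in 2.1,
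$$Q(v)=\varepsilon\sum_i\mu_i\tau(q_i)v_i^2+\sum_{i<j}c_{ij}(v_i-v_j)^2,\qquad c_{ij}=\varepsilon^2\mu_i\mu_j(1-r_{ij}^{-3}).$$
Write $v=v'+v''$, with $v'$ supported on $\cal R$ and $v''$ on $\cal E$. Since $\tau<0$ at the Euler points and $c_{ij}\leq C\varepsilon^2$, we have $Q(v'')\leq-c\varepsilon\|v''\|^2$.

For $i\in\cal R$ put $v_i=y_it_i$. The component of $(2.1)$ along $y$ is
$$\varepsilon\mu_i\tau(q_i)y_i+\sum_{j\neq i}c_{ij}(y_i-y_j)=0.$$
Using it to eliminate $\tau(q_i)$, we find
$$Q(v')=\sum_{i<j,\ i,j\in\cal R}c_{ij}y_iy_j(t_i-t_j)^2+\sum_{i\in{\cal R},\,j\in\cal E}c_{ij}y_iy_jt_i^2.$$
If $i,j\in\cal R$ are on the same side of $AB$, then $r_{ij}\to0$ and $y_iy_j>0$. If they are on opposite sides, then $r_{ij}\to\sqrt3$ and $y_iy_j<0$. In both cases $c_{ij}y_iy_j\leq-c\varepsilon^2$. The coefficients of the second sum are $o(\varepsilon^2)$. As one of the $t_i$ is zero, $Q(v')\leq-c\varepsilon^2\|v'\|^2$.

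The mixed terms are $O(\varepsilon^2)\|v'\|\,\|v''\|$. Altogether,
$$Q(v)\leq-c\varepsilon^2\|v'\|^2+C\varepsilon^2\|v'\|\,\|v''\|-c\varepsilon\|v''\|^2,$$
which is negative definite for small $\varepsilon$.

If the configuration has dimension $d$, the kernel of $Q$ thus has dimension exactly $d+1$. We conclude as in Proposition 1.4 of Albouy and Fernandes (2023). The form $Q$ depends continuously on the masses and the distances, so its kernel has dimension at most $d+1$ for nearby data. For a central configuration of dimension $d'$, this kernel has dimension at least $d'+1$. Hence every nearby central configuration has $d'\leq d$. QED

\bigskip
\centerline{\bf References}
\bigskip
{\small\parindent=0pt\parskip=2pt

Albouy, A., Cabral, H.E., Santos, A.A. (2012). Some problems on the classical $n$-body problem. Celest. Mech. Dyn. Astron. 113, 369--375.

Albouy, A., Fernandes, A.C. (2023). A limit of nonplanar 5-body central configurations is nonplanar. arXiv:2308.12901.

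Albouy, A., Kaloshin, V. (2012). Finiteness of central configurations of five bodies in the plane. Ann. Math. 176, 535--588.

Albouy, A., Llibre, J. (2002). Spatial central configurations for the $1+4$ body problem. Contemp. Math. 292, 1--16.

Albouy, A., Sun, J. (2025). On the eigenvalues of a central configuration. arXiv:2512.00661.

Chazy, J. (1918). Sur certaines trajectoires du probl\`eme des $n$ corps. Bull. Astron. 35, 321--389.

Chen, Z., Tong, Z. (2026a). Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem. arXiv:2610.16107.

Chen, Z., Tong, Z. (2026b). Finiteness of planar central configurations of six bodies for all positive masses: Part I, exceptional-mass first limits. arXiv:2610.23329.

Hall, G.R. (1987). Central configurations in the planar $1+n$ body problem. Preprint, Boston University.

Hampton, M., Jensen, A. (2011). Finiteness of spatial central configurations in the five-body problem. Celest. Mech. Dyn. Astron. 109, 321--332.

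Hampton, M., Moeckel, R. (2006). Finiteness of relative equilibria of the four-body problem. Invent. Math. 163, 289--312.

Jensen, A., Leykin, A. (2023). Smale's 6th problem for generic masses. arXiv:2301.02305.

Liu, K., Liu, Y. (2026a). Finiteness of planar central configurations of five bodies with positive masses. arXiv:2610.28168.

Liu, K., Liu, Y. (2026b). Finiteness of Dziobek central configurations in the Newtonian five-body problem. arXiv:2610.32751.

Moczurad, M., Zgliczy\'nski, P. (2020). Central configurations in the spatial $n$-body problem for $n=5,6$ with equal masses. Celest. Mech. Dyn. Astron. 132.

Moeckel, R. (1990). On central configurations. Math. Z. 205, 499--517.

Moeckel, R. (1994). Linear stability of relative equilibria with a dominant mass. J. Dyn. Differ. Equ. 6, 37--51.

Moeckel, R. (1997). Relative equilibria with clusters of small masses. J. Dyn. Differ. Equ. 9, 507--533.

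Moeckel, R. (2001). Generic finiteness for Dziobek configurations. Trans. Amer. Math. Soc. 353, 4673--4686.

Moeckel, R., Sim\'o, C. (1995). Bifurcation of spatial central configurations from planar ones. SIAM J. Math. Anal. 26, 978--998.

Moulton, F.R. (1910). The straight line solutions of the problem of $n$ bodies. Ann. Math. 12, 1--17.

Pacella, F. (1987). Central configurations of the $N$-body problem via equivariant Morse theory. Arch. Rational Mech. Anal. 97, 59--74.

Roberts, G.E. (1999). A continuum of relative equilibria in the five-body problem. Physica D 127, 141--145.

Shub, M. (1971). Appendix to Smale's paper: Diagonals and relative equilibria. Lecture Notes in Math. 197, 199--201.

Smale, S. (1998). Mathematical problems for the next century. Math. Intell. 20(2), 7--15.

Tomar, T.S. (2026). Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean. arXiv:2610.13100.

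Wintner, A. (1941). The Analytical Foundations of Celestial Mechanics. Princeton University Press.

Xia, Z. (1991). Central configurations with many small masses. J. Differ. Equ. 91, 168--179.

}

\end{document}
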